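\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}
\numberwithin{equation}{section}

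\title[Dynamical approximations of meromorphic maps]{Dynamical approximations of transcendental meromorphic maps by rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every transcendental meromorphic map with finitely many singular values is a locally uniform limit of rational maps, one of each large degree, with the same postsingular portrait. The postsingular set may be infinite, and the approximations of an entire map are polynomials. This extends a theorem of Mukundan, Prochorov and Reinke on postsingularly finite entire maps. We also construct rational approximations that are quasiconformally conjugate to the given map on arbitrarily large disks, with dilatation tending to $1$. Here any number of singular values is allowed, under a condition that holds, for instance, if the postsingular set is bounded or discrete. An example shows that this condition cannot be omitted.
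\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A transcendental entire map is the limit of its Taylor polynomials, and a meromorphic map is a limit of rational maps. Such approximations say little about iteration, because they create critical values whose orbits have nothing to do with the original map. One would like to have approximations that retain the dynamics. The model case is the convergence of $\lambda(1+z/n)^n$ to $\lambda e^z$, studied in \cite{BDH}. Mihaljevi\'c-Brandt \cite{MB} considered hyperbolic components for more general families that converge together with their singular sets.

A general existence theorem was found by Mukundan, Prochorov and Reinke \cite{MPR}. They showed that a \emph{postsingularly finite} entire map is a limit of postcritically finite polynomials with the same \emph{postsingular portrait}, that is, with the same pattern of singular orbits and local degrees. The exponential case was treated separately by Mukundan \cite{Muk}. The proof in \cite{MPR} follows the fixed point of the Thurston pullback map, so it needs a finite postsingular set, and it gives a conjugacy on this set only. The meromorphic case is raised there as a question.

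Two recent papers go further in special classes. Drach and Dudko \cite{DD} obtain dynamical polynomial approximations, with quasiconformal control near the postcritical set, for certain postcritically infinite entire maps. Their maps have finite order, no asymptotic values, a bounded postcritical set, a controlled line complex, and neither neutral nor infinitely renormalizable dynamics. Eremenko \cite{Ere} proves a non-dynamical approximation theorem for a class of real meromorphic maps with three singular values.

In this paper we remove the assumptions that the map is entire and postsingularly finite. For a large class of maps we also extend the conjugacy from the postsingular set to whole disks.

\subsection{Main results}
We write $S_g$ and $P_g$ for the singular and postsingular sets of $g$. The map has \emph{finite type} if $S_g$ is finite. Portraits, which may now be infinite, are defined in Definition~\ref{def:portrait}.

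\begin{maintheorem}\label{thm:A}
Let $g$ be any transcendental meromorphic map of finite type. For all sufficiently large $n$ there is a rational map $g_n$ of degree $n$ with the same postsingular portrait as $g$, such that $g_n\to g$ locally uniformly and the corresponding bijections $P_g\to P_{g_n}$ converge pointwise to the identity. If $g$ is entire, the maps $g_n$ are polynomials.

Moreover, given finitely many non-repelling cycles of $g$, one can arrange that each of them is a limit of cycles of $g_n$ with the same period and the same multiplier.
\end{maintheorem}

A rational map has finitely many critical values, so finite type is also necessary. If $g$ is postsingularly finite, then the maps $g_n$ are postcritically finite. This recovers the approximation theorem of \cite{MPR} and proves its meromorphic version.

To state the second result, let $P_g^*$ be the union of the closure of $P_g$ in $\C$ with all Siegel disks and Herman rings of $g$. We call a closed Jordan region $D\subset\C$ an \emph{exit region} if every point of $\partial D\cap P_g^*$ has an iterate outside $D$. We say that $g$ satisfies the \emph{exit condition} if every compact subset of $\C$ lies in an exit region. This holds, for example, if $P_g$ is the union of a bounded set and a set accumulating only at $\infty$, or if all components of $P_g^*$ are bounded (Proposition~\ref{prop:examples}). The singular set may be infinite, and even unbounded.

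\begin{maintheorem}\label{thm:B}
Let $g$ be a transcendental meromorphic map satisfying the exit condition. For all sufficiently large $n$ there are a rational map $g_n$ of degree $n$, a quasiconformal homeomorphism $\varphi_n$ of $\Ch$ fixing $0,1,\infty$, and a radius $R_n$, such that
\begin{enumerate}
\item $\varphi_n\circ g=g_n\circ\varphi_n$ on the disk $\{|z|<R_n\}$;
\item $R_n\to\infty$, the dilatation of $\varphi_n$ tends to $1$, and $g_n\to g$ locally uniformly;
\item $\overline\partial\varphi_n=0$ almost everywhere on the set of points whose orbits stay in this disk;
\item $g_n$ is a polynomial if $g$ is entire, and $S_{g_n}=\varphi_n(S_g)$ if $g$ has finite type.
\end{enumerate}
\end{maintheorem}

This is an analogue of the straightening theorem of Douady and Hubbard \cite{DH85} for restrictions that need not be proper. For postsingularly finite $g$, it extends the conjugacy of \cite{MPR} from a finite set to any given disk. It allows asymptotic values, arbitrary growth, and neutral or infinitely renormalizable dynamics. The realization and rigidity results of \cite{DD} are of a different nature and do not follow from it.

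The best conceivable statement would be Main Theorem~\ref{thm:B} without any hypothesis. It is false, even for topological conjugacies near a single point. Let $\mathcal X$ be the space of entire maps $g$ without critical points such that $g(0)=0$ and $|g'(0)|=1$, with the topology of locally uniform convergence.

\begin{theorem}\label{thm:C}
For $g$ in a dense $G_\delta$ subset of $\mathcal X$, every neighborhood of $0$ contains infinitely many attracting cycles. The germ of such a map at $0$ is not topologically conjugate to a germ of any rational map.
\end{theorem}

We do not know whether Main Theorem~\ref{thm:B} holds for all maps of finite type.

The proofs of the two main theorems consist of the following steps.
\begin{enumerate}
\item We construct quasiregular self-maps $f_n$ of the sphere that have small dilatation and agree with $g$ on large disks. For finite type this adapts the truncation of \cite{MPR}.
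\item We express conjugacy on a given set as an equation for a Beltrami coefficient, and show that its linearization at $g$ is surjective. For finite sets this follows Epstein's approach \cite{Eps} to Thurston's contraction argument \cite{DH93}. For disks the problem is infinite-dimensional, and this is the main new step. We bound the set of conjugacy by nice sets in the sense of Rivera-Letelier \cite{RL}, on which push-forward by the first return map is a compact operator.
\item Surjectivity allows us to solve the equation for $f_n$. In Main Theorem~\ref{thm:A}, a Baire category argument then removes unwanted relations between critical orbits.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:background} collects definitions and standard tools. The maps $f_n$ are constructed in Section~\ref{sec:models}, and the linearized equations are studied in Section~\ref{sec:linear}. We prove Main Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:dyn}, and Theorem~\ref{thm:C} in Section~\ref{sec:example}.

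\section{Background}\label{sec:background}

\subsection{Notation and basic concepts}
We write $\D(z,r)$ for the open disk with center $z$ and radius $r$, and put $\D_r:=\D(0,r)$ and $\D:=\D_1$. Convergence of maps into $\Ch$ refers to the spherical metric.

Until Section~\ref{sec:example}, $g\colon\C\to\Ch$ is a transcendental meromorphic map, possibly entire. We set $g(\infty):=\infty$, so that the iterates $g^k$ are defined everywhere. All our rational approximations will fix $\infty$. The \emph{singular set} $S_g\subset\Ch$ consists of the points having no neighborhood over which $g$ is a covering. It contains $\infty$ if $g$ is entire. The \emph{postsingular set} is
\[
P_g:=\{\infty\}\cup\bigcup_{k\ge0}g^k(S_g).
\]
The same notation is used for rational maps fixing $\infty$.

\begin{definition}\label{def:portrait}
A rational map $r$ fixing $\infty$ has \emph{the same postsingular portrait} as $g$ if there is a bijection $\theta\colon P_g\to P_r$ such that $\theta(\infty)=\infty$, $\theta(S_g)=S_r$, $\theta\circ g=r\circ\theta$, and the local degrees satisfy $\deg(r,\theta(z))=\deg(g,z)$ for all $z\in P_g\cap\C$.
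\end{definition}

We use the following classical facts, for which we refer to \cite{Ber}. The Julia set of $g$ is unbounded and perfect, and it is the closure of the set of repelling periodic points. A periodic Fatou component on which the iterates have a non-constant limit function is a \emph{rotation domain}, that is, a Siegel disk or a Herman ring. The boundary of a rotation domain lies in $\overline{P_g}$. In particular, $P_g^*$ is closed in $\C$.

\begin{proposition}\label{prop:examples}
Each of the following implies the exit condition:
\begin{enumerate}
\item the accumulation points of $P_g$ in $\C$ form a bounded set;
\item every connected component of $P_g^*$ is bounded;
\item every disk is surrounded by a Jordan curve of points with unbounded orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), take a point $z\notin\overline{P_g}$ of the Julia set with large modulus. Modify $\partial\D_{|z|}$ slightly, keeping $z$ on it, to avoid the finitely many points where it meets $\overline{P_g}$. The new curve meets the Julia set and misses the boundaries of all rotation domains. Hence it misses $P_g^*$.

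In case (2), $P_g^*$ is locally compact with compact components. By the \v Sura-Bura theorem, $P_g^*\cap\overline\D_R$ lies in a compact relatively open subset $F$ of $P_g^*$. The boundary of a sufficiently small polygonal neighborhood of $F\cup\overline\D_R$ misses $P_g^*$, and one of its curves surrounds $\overline\D_R$. Case (3) is immediate.
\end{proof}

\subsection{Quasiconformal maps and Teichm\"uller spaces}
For $\mu\in L^\infty(\C)$ with $\|\mu\|<1$, let $\varphi^\mu$ be the quasiconformal homeomorphism of $\Ch$ with Beltrami coefficient $\mu$ that fixes $0,1,\infty$. The point $\varphi^\mu(a)$ depends holomorphically on $\mu$, and
\begin{equation}\label{eq:variation}
\frac{\dd}{\dd t}\Big|_{t=0}\varphi^{t\mu}(a)=\int_\C q_a\,\mu,
\qquad q_a(z):=-\frac1\pi\Big(\frac1{z-a}-\frac a{z-1}+\frac{a-1}z\Big);
\end{equation}
see \cite[Chapter V]{Ahl}. All integrals are with respect to area.

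If $f$ is quasiregular, $f^*\mu$ denotes the Beltrami coefficient of $\varphi^\mu\circ f$. It depends holomorphically on $\mu$. For holomorphic $f$ it is the linear expression $(\mu\circ f)\overline{f'}/f'$. We identify a quadratic differential $q\,\dd z^2$ with the function $q$, and for holomorphic $f$ we put
\[
f^*q:=(q\circ f)(f')^2,\qquad (f_*q)(w):=\sum_{f(z)=w}\frac{q(z)}{f'(z)^2}.
\]
A change of variables gives
\begin{equation}\label{eq:duality}
\int(f_*q)\,\mu=\int q\,f^*\mu,\qquad \int_X|f_*q|\le\int_{f^{-1}(X)}|q|.
\end{equation}
We write $\|q\|_X:=\int_X|q|$, and $Q(U)$ for the Banach space of integrable holomorphic functions on an open set $U$.

Let $E\subset\C$ be a compact set containing $0$ and $1$ such that $B:=\C\setminus E$ is connected. A quasiconformal homeomorphism $h\colon B\to B$ is \emph{trivial} if it has a lift to the universal cover $\D$ that extends by the identity to $\partial\D$. By Alexander's trick, this is the case if $h$ is a quasiconformal homeomorphism of $\C$ equal to the identity on an open disk containing $E$. We need the following standard properties of the Bers embedding of the Teichm\"uller space of $B$.

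\begin{proposition}\label{prop:bers}
There is a bounded holomorphic map $\beta$ from the open unit ball of $L^\infty(B)$ to a complex Banach space such that:
\begin{enumerate}
\item $\beta(0)=0$, and $\dd\beta(0)$ is surjective with kernel $\{\nu:\int_Bq\nu=0\text{ for all }q\in Q(B)\}$;
\item $\beta(\nu)=\beta(\nu')$ if and only if $\nu'=h^*\nu$ for a trivial $h$.
\end{enumerate}
Moreover, a trivial map extends by the identity to a quasiconformal homeomorphism of $\Ch$, whose derivative is the identity almost everywhere on $E$.
\end{proposition}

For (1) and (2) see \cite[Chapter 6]{Hub}. A trivial map moves points a bounded hyperbolic distance, so its extension is a homeomorphism; see also \cite{EM}. The rest of the last assertion is Rickman's lemma \cite[Lemma 2]{DH85}.

The next two lemmas are variants of estimates in \cite[Section 3.4]{MPR}.

\begin{lemma}\label{lem:extension}
If $u\colon\D_{s^2}\to\C$ is univalent and $s$ is large, then $u|\D_s$ extends to a quasiconformal homeomorphism $\widehat u$ of $\C$ whose Beltrami coefficient has norm $O(1/s)$.
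\end{lemma}

\begin{proof}
We may assume that $u(0)=0$ and $u'(0)=1$. By Koebe's theorem, $u'-1=O(1/s)$ on $\D_{2s}$. Let $\kappa$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The derivative of $\widehat u(z):=z+\kappa(|z|/s)(u(z)-z)$ differs from the identity by $O(1/s)$ everywhere.
\end{proof}

\begin{lemma}\label{lem:far}
Let $\mu,\mu'\in L^\infty(\C)$ have norm at most $1/2$ and agree on $\D_t$. As $t\to\infty$, we have $\varphi^\mu-\varphi^{\mu'}\to0$ locally uniformly on $\C$, and $\beta(\mu|B)-\beta(\mu'|B)\to0$. Both limits are uniform in $\mu$ and $\mu'$.
\end{lemma}

\begin{proof}
The maps $\varphi^\mu$ form a compact family. Hence $u:=\varphi^{\mu'}\circ(\varphi^\mu)^{-1}$ is conformal on $\D_{s^2}$, where $s=s(t)\to\infty$. Since $u$ fixes $0$ and $1$, Koebe's theorem gives $u\to\id$, which proves the first limit.

Let $\mu''$ be the Beltrami coefficient of $\widehat u\circ\varphi^\mu$, so that $\|\mu''-\mu\|=O(1/s)$. The map $h:=(\varphi^{\mu'})^{-1}\circ\widehat u\circ\varphi^\mu$ satisfies $h^*\mu'=\mu''$. It is the identity on $(\varphi^\mu)^{-1}(\D_s)$, and is therefore trivial for large $t$. Thus $\beta(\mu'|B)=\beta(\mu''|B)$. Finally, $\beta$ is Lipschitz on the ball of radius $3/4$ by Cauchy's estimate.
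\end{proof}

We solve nonlinear equations by the following form of the theorem of Graves \cite{Gra}.

\begin{lemma}\label{lem:graves}
Let $\Phi_n$ and $\Phi$ be bounded holomorphic maps from a ball about $0$ in a complex Banach space to another such space. Suppose that $\Phi_n\to\Phi$ uniformly, $\Phi(0)=0$, and $L:=\dd\Phi(0)$ is surjective. Then for large $n$ the map $\Phi_n$ has a zero $x_n$, and $x_n\to0$.
\end{lemma}

\begin{proof}
There is $C$ such that every $y$ has an $L$-preimage of norm at most $C\|y\|$. By Cauchy's estimate, $\|\dd\Phi_n-L\|\le1/(2C)$ on a fixed smaller ball for large $n$. Start at $x=0$ and repeatedly replace $x$ by $x+\xi$, where $L\xi=-\Phi_n(x)$ and $\|\xi\|\le C\|\Phi_n(x)\|$. Each step at least halves $\|\Phi_n(x)\|$. For large $n$ the iteration stays in the smaller ball and converges to a zero of norm at most $2C\|\Phi_n(0)\|$.
\end{proof}

\section{Quasiregular approximations of meromorphic maps}\label{sec:models}

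This section involves no dynamics. We extend the restriction of $g$ to a disk to a branched covering of the sphere of any large degree. The general case of the next proposition uses an argument of Lowther and Speyer, recorded in \cite{Ric}.

\begin{proposition}\label{prop:model}
Let $\rho>0$. For every sufficiently large $n$ there are a rational map $r$ of degree $n$ fixing $\infty$ and a univalent map $\chi\colon\D_\rho\to\C$ such that $g=r\circ\chi$ on $\D_\rho$. If $g$ is entire, $r$ is a polynomial. If $g$ has finite type, $S_r=S_g$.
\end{proposition}

\begin{proof}
Suppose first that $g$ has finite type. A component of the preimage of a small punctured disk about $s\in S_g$ covers that punctured disk. If the degree is finite, the component is a punctured neighborhood of a point at which $g$ has a limit, and this point lies in $\C$ because $g$ is transcendental. Since $s$ is singular, not all degrees are $1$. So a small circle about $s$ has a lift that is not closed. After increasing $\rho$, we may assume that $\D_\rho$ contains such a lift for each $s$.

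We have $|S_g|\ge2$. Choose $s_0\in S_g$, with $s_0=\infty$ if $g$ is entire. Join $s_0$ to each other point $s\in S_g$ by a polygonal arc $L_s$, so that the arcs meet only at $s_0$. Cutting the sphere along them gives a closed polygon $\Pi$. Its corners lie alternately over $s_0$ and over the other points $s$, and both sides at the corner over $s$ lie over $L_s$. The lifts under $g$ of the open polygon, the open arcs and the points of $S_g$ form a locally finite decomposition of $\C$ into \emph{sheets}, \emph{edges} and \emph{vertices}.

Let $W$ be the union of the closures in $\C$ of the finitely many sheets that meet $\D_\rho$. Each component of $\C\setminus W$ contains a sheet adjacent to an edge of $W$, so there are finitely many components. Add the bounded ones to $W$. The result is again the closure of a finite union of sheets. Let $\Omega$ be the component of its interior containing $\D_\rho$. It is simply connected, since no unbounded component of $\C\setminus W$ can meet the inside of a Jordan curve in $\Omega$.

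Take one copy of $\Pi$ for each sheet in $\Omega$, and glue the copies along the edges that lie in $\Omega$. We obtain a compact surface $M$ with boundary. A vertex of $M$ is interior exactly when the corners around it form a cycle. By the first paragraph, such cycles correspond to the vertices in $\Omega$. Hence the interior of $M$ is $\Omega$, and $M$ is a closed disk. Attaching a further copy of $\Pi$ along one boundary side keeps $M$ a disk and creates no interior vertex. So we may assume that $M$ consists of exactly $n$ copies.

The boundary vertices of $M$ lie alternately over $s_0$ and over other points. At a boundary vertex over $s\ne s_0$, the two boundary sides lie over opposite banks of $L_s$. Glue them together, for each such vertex. This gives a sphere, in which all boundary vertices over $s_0$ have become one point. Its projection to $\Ch$ is a branched covering of degree $n$, unbranched outside $S_g$, that extends $g|\D_\rho$. For large $n$ some preimage of $\infty$ lies outside $\D_\rho$. Uniformizing the sphere with this preimage sent to $\infty$, we obtain $r$ and $\chi$. The non-closed lifts show that $S_r=S_g$. If $g$ is entire, $M$ has no interior vertex over $\infty$, so $r$ is a polynomial.

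Now suppose that $g$ does not have finite type. Write $g=u/v$ on $\D_{3\rho}$, where $u$ is holomorphic and $v$ is the monic polynomial whose zeros are the poles of $g$ in $\D_{3\rho}$, with multiplicity. Let $\omega\ne0$ be a polynomial vanishing to order $\deg(g,c)+1$ at each critical point and each pole $c\in\D_{3\rho}$. Write $u=u_0+\omega u_1$ with $u_0$ a polynomial and $u_1$ holomorphic. Let $p$ be a polynomial very close to $u_1$ on $\overline\D_{2\rho}$. By adding a tiny leading term, we can give $p$ any large degree. Thus $r:=(u_0+\omega p)/v$ fixes $\infty$ and has any prescribed large degree.

Near a critical point or pole $c$ of local degree $d$, there is a coordinate $\zeta$ with $g-g(c)=\zeta^d$, or $1/g=\zeta^d$ at a pole. By the choice of $\omega$, the same holds for $r$ with a coordinate close to $\zeta$. So $r\circ\chi=g$ has a holomorphic solution $\chi$ close to the identity near $c$. Near any other point it has a unique such solution. The local solutions therefore glue to a map close to the identity on $\D_{3\rho/2}$, which is univalent on $\D_\rho$.
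\end{proof}

Letting $\rho$ tend to infinity slowly with $n$ and applying Lemma~\ref{lem:extension} to $\chi$, we obtain the maps $f_n=r\circ\widehat\chi$ of the next statement.

\begin{corollary}\label{cor:fn}
For all large $n$ there is a quasiregular map $f_n\colon\Ch\to\Ch$ of degree $n$, fixing $\infty$, such that $f_n=g$ on a disk $\D_{t_n}$, where $t_n\to\infty$, and the dilatation of $f_n$ tends to $1$. If $g$ is entire, then $f_n^{-1}(\infty)=\{\infty\}$. If $g$ has finite type, the set of branch values of $f_n$ is $S_g$.
\end{corollary}

For a Beltrami coefficient $\mu$, the map
\begin{equation}\label{eq:rational}
g_{n,\mu}:=\varphi^\mu\circ f_n\circ(\varphi^{f_n^*\mu})^{-1}
\end{equation}
is rational of degree $n$ and fixes $\infty$. It is a polynomial if $g$ is entire, and its set of critical values is $\varphi^\mu(S_g)$ if $g$ has finite type. As $n\to\infty$ and $\|\mu\|\to0$, both homeomorphisms in \eqref{eq:rational} tend to the identity, so $g_{n,\mu}\to g$ locally uniformly. Our task is to choose a small $\mu$ for which the two homeomorphisms agree on a given set.

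\section{The linearized conjugacy equation}\label{sec:linear}

In this section we show that the condition $\varphi^\mu=\varphi^{g^*\mu}$ is non-degenerate at $\mu=0$, first on finite sets and then on suitable large compact sets. In both cases we have to exclude an invariant quadratic differential.

\subsection{Quadratic differentials near the essential singularity}
The following lemma is close in spirit to the results on invariant line fields in \cite{MR}.

\begin{lemma}\label{lem:rigid}
Let $q\not\equiv0$ be holomorphic and integrable on $\{|z|>R\}$. Then there is a conformal map $h$ between subdomains of $\{|z|>R\}$ such that $g\circ h=g$ and $h^*q/q$ is not constant.
\end{lemma}

\begin{proof}
Suppose not. The differential $q$ has at most a simple pole at $\infty$. Hence it is a constant multiple of $u^k\dd u^2$, with $k\ge-1$, in a suitable coordinate $u\in\D$ centered at $\infty$. Put $\tau:=(k+2)/2$ and $u=e^{t/\tau}$ for $\Re t<0$. Then $q$ becomes a constant multiple of $(\dd e^t)^2$, and $g$ becomes a meromorphic function $F(t)$ with period $2\pi i\tau$.

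By Picard's theorem, there is a value $w\in\C$ that $g$ takes infinitely often and that is not a critical value. Let $F(t_1)=F(t_2)=w$, with $|e^{t_1}|,|e^{t_2}|<1/3$. Let $h$ be the local conformal map with $h(t_1)=t_2$ and $F\circ h=F$. By our assumption,
\[
e^{h(t)}=ae^t+b
\]
for constants $a\ne0$ and $b$. Interchanging $t_1$ and $t_2$ if necessary, we have $|a|\le1$, and so $|b|<2/3$. Thus $h$ continues, with values in the left half-plane, along every path in $\{|e^t|<1/3\}$ that avoids the zeros of $ae^t+b$. The relation $F\circ h=F$ persists.

If $b\ne0$, continue $h$ into a half-plane where $|ae^t|<|b|$. There it is single-valued, and it tends to a value of $\log b$ as $\Re t\to-\infty$. Then $g$ has a limit at $\infty$, which is false. Hence $b=0$, and $t_2-t_1$ is a period of $F$.

The real parts of the $w$-points of $F$ are unbounded below. So the discrete group of periods of $F$ is a lattice, and $F$ extends to an elliptic function. Its $w$-points are simple and congruent to each other, so its degree is $1$. This is impossible.
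\end{proof}

\subsection{Finite sets}
Let $f$ be either a transcendental meromorphic map of finite type or a rational map fixing $\infty$. Let $E\subset\C$ be a finite set containing $0$ and $1$. Let $Z\subset E$ be a union of distinct non-repelling cycles $Z_1,\dots,Z_l$ of $f$, and let $Y\subset\C\setminus Z$ be a closed disk. For $\mu$ in the unit ball of $L^\infty(Y)$, extended by zero, the maps $\varphi:=\varphi^\mu$ and $\psi:=\varphi^{f^*\mu}$ are conformal on a fixed neighborhood of $Z$. Define a holomorphic map with values in $\C^{|E|-2+l}$ by
\[
\Psi_f(\mu):=\bigg(\big(\varphi(a)-\psi(a)\big)_{a\in E\setminus\{0,1\}},\
\Big(\prod_{a\in Z_i}\varphi'(a)-\prod_{a\in Z_i}\psi'(a)\Big)_{1\le i\le l}\bigg).
\]
If $\Psi_f(\mu)=0$, then $\varphi$ conjugates $f$ to $\varphi\circ f\circ\psi^{-1}$ on $E$. It preserves the local degrees on $E$ and the multipliers of the cycles $Z_i$. The definition and this observation also apply to a quasiregular map that agrees with $f$ near $E$.

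\begin{proposition}\label{prop:finite}
Suppose that $f$ is transcendental, or that it is rational of degree $d\ge2$ and has a repelling cycle of some period $p$ with multiplier of modulus less than $d^{p/2}$. Then $\dd\Psi_f(0)$ is surjective.
\end{proposition}

\begin{proof}
We use the mass comparison of \cite{Eps}. Suppose that a non-zero linear functional vanishes on the image. By \eqref{eq:variation} and its derivative in $a$, we then have $\int q(\mu-f^*\mu)=0$ for all $\mu\in L^\infty(Y)$. Here $q$ is a non-trivial linear combination of the functions $q_a$, $a\in E\setminus\{0,1\}$, and $\partial q_a/\partial a$, $a\in Z$. Thus $q$ is a non-zero rational function with poles in $E$. It has at most double poles on $Z$ and is integrable outside every neighborhood of $Z$. By \eqref{eq:duality}, $f_*q=q$ on $Y$. The series defining $f_*q$ converges to a holomorphic function outside the finite set $S_f\cup f(E)$. Hence $f_*q=q$ outside a finite set.

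Since the cycles are non-repelling, there are numbers $c_a>0$, $a\in Z$, with $|f'(a)|c_a\le c_{f(a)}$. Put $V_\varepsilon:=\bigcup_{a\in Z}\D(a,c_a\varepsilon)$. Then $f(V_\varepsilon)\subset V_{\varepsilon'}$ for small $\varepsilon$, where $\varepsilon'=\varepsilon+C\varepsilon^2$. Let $m(w):=\sum_{f(z)=w}|q(z)/f'(z)^2|$, so that $m\ge|f_*q|=|q|$. We have
\[
\int_{\C\setminus V_{\varepsilon'}}(m-|q|)
\le\|q\|_{\C\setminus V_\varepsilon}-\|q\|_{\C\setminus V_{\varepsilon'}}
=\|q\|_{V_{\varepsilon'}\setminus V_\varepsilon}=O(\varepsilon).
\]
Hence $m=|f_*q|$, so all terms in the series for $f_*q$ have the same argument. It follows that the meromorphic function $f^*q/q$ is positive almost everywhere, and therefore constant.

If $f$ is transcendental, every local map $h$ with $f\circ h=f$ then satisfies $h^*q=q$. This contradicts Lemma~\ref{lem:rigid}. If $f$ is rational, the identity $f_*f^*q=dq$ shows that $f^*q=dq$. Let $\lambda$ be the multiplier of the given repelling cycle, and let $k$ be the order of $q$ at one of its points. Comparing leading terms gives $\lambda^{k+2}=d^p$, so $k>0$. But preimages of zeros of $q$ are zeros of $q$, and a repelling periodic point has an infinite backward orbit. This is again a contradiction.
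\end{proof}

\subsection{First return maps}
Let $U\subset\C$ be open, and let $G_U$ be the first return map of $g$ to $U$, defined on the points of $U$ that return. We ignore the countably many points whose orbits meet $\infty$ or a critical point. For $\nu\in L^\infty(U)$, define $\nu^U\in L^\infty(\C)$ by
\[
\nu^U(z):=((g^k)^*\nu)(z),\quad\text{where $k\ge0$ is minimal with $g^k(z)\in U$},
\]
and by $\nu^U(z):=0$ if there is no such $k$. A similar stopped pullback appears in \cite{Rot}. We put $G_U^*\nu:=(g^*\nu^U)|U$. Then
\begin{equation}\label{eq:stopped}
\nu^U-g^*\nu^U=\begin{cases}\nu-G_U^*\nu&\text{on }U,\\0&\text{on }\C\setminus U.\end{cases}
\end{equation}
We denote the push-forward $(G_U)_*$ on $L^1(U)$ by $T_U$. It satisfies \eqref{eq:duality}, so it has norm at most $1$ and its adjoint is $G_U^*$.

\begin{lemma}\label{lem:mass}
Let $B\subset\C$ be open, $q\in L^1(B)$, and $\eta:=\|q-T_Bq\|_B$.
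\begin{enumerate}
\item If $U\subset B$ is open, then $\|q-T_U(q|U)\|_U\le\eta$.
\item If $X\subset B$ is measurable, then $\|q\|_{G_B^{-j}(X)}\le\|q\|_X+2j\eta$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\in L^\infty(U)$ and $\mu:=\nu^U$. An orbit enters $B$ no later than it enters $U$, so $(\mu|B)^B=\mu$. By \eqref{eq:stopped},
\[
\int_U\big(q-T_U(q|U)\big)\nu=\int_Bq\,(\mu-g^*\mu)=\int_B(q-T_Bq)\,\mu.
\]
Since $\|\mu\|=\|\nu\|$, this proves (1). For (2), we have
\[
\|q\|_B-\eta\le\|T_Bq\|_X+\|T_Bq\|_{B\setminus X}\le\|q\|_X+\eta+\|q\|_{B\setminus G_B^{-1}(X)}.
\]
This is the case $j=1$, and the general case follows by induction.
\end{proof}

The sets constructed in the next proof are the nice couples of \cite{RL,PRL}; for nice sets of meromorphic maps see \cite{Dob}.

\begin{lemma}\label{lem:nice}
Every non-periodic point $z_0\in\C\setminus P_g^*$ has arbitrarily small connected open neighborhoods $U$ such that $T_U\colon Q(U)\to L^1(U)$ is a compact operator.
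\end{lemma}

\begin{proof}
Assume that $z_0=0$. Choose $\rho$ so that $\D_\rho$ misses $P_g^*$ and two repelling cycles. All inverse branches of all iterates $g^k$, $k\ge1$, are univalent on $\D_\rho$. Let $\mathcal H$ be the family of these branches. They omit the two cycles, so $\mathcal H$ is normal.

\begin{claim1}
If $\delta$ is small, $h\in\mathcal H$, and $h(\D_{2\delta})$ meets $\D_{2\delta}$, then $\diam h(\D_{2\delta})<\delta/100$.
\end{claim1}

\begin{proof}[Proof of Claim 1]
Otherwise Koebe's theorem and normality give branches $h_j$ of $g^{-k_j}$ converging to a univalent map $h$ with $h(0)=0$. Then $g^{k_j}\to h^{-1}$ near $0$. As $0$ is not periodic, $k_j\to\infty$. Hence there are no repelling periodic points near $0$, and $0$ lies in the Fatou set. Its component is periodic and carries a non-constant limit function. So it is a rotation domain, contrary to $0\notin P_g^*$.
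\end{proof}

Fix such a $\delta$. Put $N_j:=\bigcup_{k=1}^jg^{-k}(\D_\delta)$ and $N:=\bigcup_jN_j$.

\begin{claim2}
Every component $X$ of $N_j$ lies in $h(\D_{2\delta})$ for some $h\in\mathcal H$.
\end{claim2}

\begin{proof}[Proof of Claim 2]
We use induction, starting with $N_0=\emptyset$. Let $k\ge1$ be minimal such that $X$ meets $g^{-k}(\D_\delta)$. Then $g^k$ is holomorphic on $X$, and $g^k(X)$ is a connected subset of $\D_\delta\cup N_{j-1}$ that meets $\D_\delta$. By the induction hypothesis and Claim 1, the components of $N_{j-1}$ that meet $\D_\delta$ have diameter less than $\delta/100$. Hence $g^k(X)\subset\D_{2\delta}$.
\end{proof}

By the two claims, every component of $N$ that meets $\D_\delta$ has diameter at most $\delta/100$. Let $U$ be the union of $\D_{\delta/100}$ and the components of $N$ that meet it. Then $U\subset\D_{\delta/50}$, and for $h\in\mathcal H$,
\[
h(\D_\delta)\cap U\ne\emptyset\quad\Longrightarrow\quad h(\D_\delta)\subset U.
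\]
It follows that the domain of $G_U$ is a disjoint union of sets $h_i(U)$ on which $G_U=h_i^{-1}$, where $h_i\in\mathcal H$ and $h_i(\D_\delta)\subset U$. Thus $T_Uq=\sum_ih_i^*q$. Restriction from $Q(\D_{\delta/20})$ to $L^1(U)$ is compact by Montel's theorem, so it is enough to prove that
\begin{equation}\label{eq:carleson}
\sum_i\|q\|_{h_i(\D_{\delta/20})}\le C\|q\|_U\qquad\text{for all }q\in Q(U).
\end{equation}

Put $z_i:=h_i(0)$, $r_i:=\delta|h_i'(0)|$ and $d_i:=\dist(z_i,\partial U)$. Koebe's theorems give
\[
d_i\ge r_i/4,\qquad h_i(\D_{\delta/20})\subset\D(z_i,r_i/16),\qquad \D(z_i,r_i/400)\subset h_i(U).
\]
By the mean value inequality on disks of radius $d_i/4$, the $i$th term in \eqref{eq:carleson} is at most $(r_i/d_i)^2\|q\|_{\D(z_i,d_i/2)}$. Fix $w\in U$ and let $d:=\dist(w,\partial U)$. For the indices with $w\in\D(z_i,d_i/2)$ we have $2d/3\le d_i\le2d$, and the disjoint disks $\D(z_i,r_i/400)$ lie in $\D(w,2d)$. By comparing areas, the sum of $(r_i/d_i)^2$ over these indices is bounded by an absolute constant. This proves \eqref{eq:carleson}.
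\end{proof}

We can now prove the estimate on which Main Theorem~\ref{thm:B} rests.

\begin{proposition}\label{prop:estimate}
Suppose that $g$ satisfies the exit condition, and let $R\ge1$. There are a compact set $E\supset\overline\D_R$ with connected complement $B=\C\setminus E$ and a constant $C$ such that
\[
\|q\|_B\le C\,\|q-T_Bq\|_B\qquad\text{for all }q\in Q(B).
\]
\end{proposition}

\begin{proof}
Let $D$ be an exit region containing $\D_{R+1}$. By the Schoenflies theorem, there are closed Jordan regions $D_t$ with disjoint boundaries that decrease to $D$ as $t\downarrow0$. They are exit regions for small $t$. Indeed, a limit as $t\to0$ of points of $\partial D_t\cap P_g^*$ with orbits in $D_t$ would be a point of $\partial D\cap P_g^*$ with orbit in $D$. There are only countably many periodic points, so we may assume that none lies on $\partial D$.

Each $z\in\partial D$ has a bounded connected open neighborhood $U$, disjoint from $\overline\D_R$, of one of two kinds.
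\begin{itemize}
\item[(a)] If the orbit of $z$ leaves $D$, choose $U$ so that $g^k(U)\cap D=\emptyset$ for some $k\ge1$.
\item[(b)] Otherwise $z\notin P_g^*$, and we take $U$ from Lemma~\ref{lem:nice}.
\end{itemize}
Let $U_1,\dots,U_m$ be such neighborhoods covering $\partial D$. Put $V:=\C\setminus D$ and
\[
B:=V\cup U_1\cup\dots\cup U_m.
\]
This set is connected, and its complement is compact and contains $\overline\D_R$.

Let $q\in Q(B)$ and $\eta(q):=\|q-T_Bq\|_B$. In case (a), almost every point of $U_i$ lies in $G_B^{-j}(V)$ for some $1\le j\le k$. Lemma~\ref{lem:mass}(2) gives $\|q\|_{U_i}\le k\|q\|_V+k(k+1)\eta(q)$. In case (b), Lemma~\ref{lem:mass}(1) gives $\|q\|_{U_i}\le\eta(q)+\|T_{U_i}(q|U_i)\|_{U_i}$. Adding these bounds, we get
\begin{equation}\label{eq:fredholm}
\|q\|_B\le C'\eta(q)+C'\|q\|_V+\sum_{U_i\text{ of kind (b)}}\|T_{U_i}(q|U_i)\|_{U_i}.
\end{equation}
The operators in the sum are compact. So is the restriction $Q(B)\to L^1(V)$, because $V$ is relatively compact in $B\cup\{\infty\}$ and the elements of $Q(B)$ have at most a simple pole at $\infty$.

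Suppose that the proposition fails for this $B$, and take $q_j\in Q(B)$ with $\|q_j\|_B=1$ and $\eta(q_j)\to0$. Pass to a subsequence whose images under these compact operators converge. Applying \eqref{eq:fredholm} to differences shows that it is a Cauchy sequence. Its limit $q$ has norm $1$ and satisfies $T_Bq=q$.

Put $\nu:=\overline q/|q|$. Then $\int_Bq\,G_B^*\nu=\int_Bq\nu=\|q\|_B$, and $|G_B^*\nu|\le1$. This forces $G_B^*\nu=\nu$, so $g^*\nu^B=\nu^B$ on $\C$ by \eqref{eq:stopped}. Hence every conformal map $h$ between subdomains of $B$ with $g\circ h=g$ satisfies $h^*\nu=\nu$. This means that $h^*q/q$ is positive, and therefore constant, which contradicts Lemma~\ref{lem:rigid}.
\end{proof}

\section{Dynamical approximations}\label{sec:dyn}

We now combine the two preceding sections. Throughout, $f_n$ is the sequence from Corollary~\ref{cor:fn} and $g_{n,\mu}$ is given by \eqref{eq:rational}.

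\subsection{Postsingular portraits}
Conjugacy on a finite set imposes all relations between the singular orbits of $g$. We must also ensure that no other relations hold.

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
Let $Z$ be the union of the given cycles. Let $P$ be the union of the forward orbits of the points of the finite set $A:=S_g\cup Z\cup\{0,1,\infty\}$. Divide the infinite orbits into classes, two orbits being equivalent if they meet. Let $m\ge0$ be the number of classes. In the $i$th class choose a point $a_i$ common to all its orbits, so far along that the orbit of $a_i$ misses $A$. The points $g^k(a_i)$, $k\ge0$, $1\le i\le m$, are then distinct. The other points of $P\cap\C$ form a finite set $E\supset A\cap\C$, and
\[
g(E)\subset E\cup\{\infty,a_1,\dots,a_m\}.
\]

Choose a closed disk $Y\subset\C\setminus Z$, and consider $\Psi_g$ and $\Psi_{f_n}$ for these data. By Lemma~\ref{lem:far} and Cauchy's estimate near $Z$, we have $\Psi_{f_n}\to\Psi_g$ uniformly on the ball of radius $1/4$. Proposition~\ref{prop:finite} and Lemma~\ref{lem:graves} give $\varepsilon_n\to0$ such that, for large $n$, the set
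\[
\Sigma:=\{\mu\in L^\infty(Y):\|\mu\|<\varepsilon_n,\ \Psi_{f_n}(\mu)=0\}
\]
is not empty. It is closed in an open ball, so it is a Baire space. Any fixed repelling cycle of $g$ persists for the maps $g_{n,\mu}$, $\mu\in\Sigma$, with multiplier bounded independently of $n$. Hence for large $n$ all these maps satisfy the hypothesis of Proposition~\ref{prop:finite}.

Fix such an $n$, and suppose for the moment that $m\ge1$. For $\mu\in\Sigma$ put
\[
x_i(\mu):=\varphi^\mu(a_i)\quad(1\le i\le m),\qquad x_{j+m}(\mu):=g_{n,\mu}(x_j(\mu))\quad(j\ge1).
\]
Let $\Sigma_N$ be the set of $\mu\in\Sigma$ for which $x_1(\mu),\dots,x_N(\mu)$ are distinct and lie outside $\varphi^\mu(E)\cup\{\infty\}$. It is open in $\Sigma$, and $\Sigma_m=\Sigma$.

\begin{claim}
For $N\ge m$, the set $\Sigma_{N+1}$ is dense in $\Sigma_N$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\mu\in\Sigma_N\setminus\Sigma_{N+1}$. Write $r:=g_{n,\mu}$, $x_j:=x_j(\mu)$ and $x:=x_{N+1-m}$. Then $r(x)$ belongs to the finite set $F:=\varphi^\mu(E)\cup\{\infty,x_1,\dots,x_N\}$. Put $E':=\varphi^\mu(E)\cup\{x_1,\dots,x_{N-m}\}$, so that $x\notin E'$.

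Apply Proposition~\ref{prop:finite} to $r$, the set $E'\cup\{x\}$, the cycles in $\varphi^\mu(Z)$, and a closed disk inside $\varphi^\mu(Y)$. By Lemma~\ref{lem:graves}, applied to $\Psi_r$ minus small constants, there are arbitrarily small $\nu$ for which the coordinate of $\Psi_r(\nu)$ at $x$ is non-zero and all other coordinates vanish.

Let $\mu'$ be the Beltrami coefficient of $\varphi^\nu\circ\varphi^\mu$. It is supported in $Y$ and tends to $\mu$ as $\nu\to0$. We have
\[
\varphi^{f_n^*\mu'}=\varphi^{r^*\nu}\circ\varphi^{f_n^*\mu},\qquad
g_{n,\mu'}=\varphi^\nu\circ r\circ(\varphi^{r^*\nu})^{-1}.
\]
By the choice of $\nu$ and the chain rule, $\mu'\in\Sigma$. Since $\varphi^\nu=\varphi^{r^*\nu}$ on $E'$, induction gives $x_j(\mu')=\varphi^\nu(x_j)$ for $j\le N$. On the other hand,
\[
x_{N+1}(\mu')=\varphi^\nu(r(x')),\qquad\text{where }x':=(\varphi^{r^*\nu})^{-1}(\varphi^\nu(x)).
\]
The point $x'$ is close to $x$ but different from it. Hence $r(x')$ is close to $r(x)$ but different from it, so $r(x')\notin F$ for small $\nu$. Thus $\mu'\in\Sigma_{N+1}$.
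\end{proof}

By Baire's theorem, we can choose $\mu\in\bigcap_N\Sigma_N$. If $m=0$, take any $\mu\in\Sigma$. Put $g_n:=g_{n,\mu}$, and define $\theta_n$ on $P$ by
\[
\theta_n:=\varphi^\mu\ \text{ on }E\cup\{\infty\},\qquad \theta_n(g^k(a_i)):=g_n^k(\varphi^\mu(a_i)).
\]
This map is injective, and it satisfies $\theta_n\circ g=g_n\circ\theta_n$ and $\theta_n(S_g)=S_{g_n}$. In particular, $\theta_n(P_g)=P_{g_n}$. Since $\Psi_{f_n}(\mu)=0$, it preserves the local degrees on $E$ and the multipliers of the cycles in $Z$. At $g^k(a_i)$ and at its image under $\theta_n$ the local degrees are $1$, because these points are not mapped to singular values.

Finally, $\varepsilon_n\to0$ implies that $g_n\to g$ and that $\theta_n\to\id$ on $E\cup\{a_1,\dots,a_m\}$. By induction along the orbits, $\theta_n\to\id$ pointwise on $P$.
\end{proof}

\subsection{Conjugacy on large disks}
The Bers embedding now takes the place of the finitely many coordinates of $\Psi_f$.

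\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
By a diagonal argument, it is enough to prove the theorem with an arbitrary fixed $R\ge1$ in place of $R_n$. Take $E$ and $B$ from Proposition~\ref{prop:estimate}. For $\nu\in L^\infty(B)$ with $\|\nu\|<1/4$, put
\[
\Phi(\nu):=\beta(\nu)-\beta\big((g^*\nu^B)|B\big),\qquad
\Phi_n(\nu):=\beta(\nu)-\beta\big((f_n^*\nu^B)|B\big).
\]
These maps are bounded and holomorphic, and $\Phi(0)=0$. The coefficients $g^*\nu^B$ and $f_n^*\nu^B$ agree on $\D_{t_n}$ and have norm at most $1/2$ for large $n$. Hence $\Phi_n\to\Phi$ uniformly by Lemma~\ref{lem:far}.

We claim that $\dd\Phi(0)=\dd\beta(0)\circ(\id-G_B^*)$ is surjective. Let $\nu_0\in L^\infty(B)$. By Proposition~\ref{prop:estimate}, the rule
\[
q-T_Bq\longmapsto\int_Bq\,\nu_0,\qquad q\in Q(B),
\]
defines a bounded linear functional on a subspace of $L^1(B)$. By the Hahn--Banach theorem, it is represented by some $\nu\in L^\infty(B)$. Then $\nu-G_B^*\nu-\nu_0$ annihilates $Q(B)$, so $\dd\Phi(0)\nu=\dd\beta(0)\nu_0$. The claim follows from Proposition~\ref{prop:bers}(1).

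Lemma~\ref{lem:graves} gives $\nu_n\to0$ with $\Phi_n(\nu_n)=0$. Put $\mu_n:=\nu_n^B$. By Proposition~\ref{prop:bers}, there is a quasiconformal homeomorphism $h_n$ of $\Ch$, equal to the identity on $E\cup\{\infty\}$, such that $f_n^*\mu_n=h_n^*\mu_n$ on $B$. Once $E\subset\D_{t_n}$, equation \eqref{eq:stopped} shows that almost everywhere on $E$ we also have
\[
f_n^*\mu_n=g^*\mu_n=\mu_n=h_n^*\mu_n.
\]
Therefore $\varphi^{f_n^*\mu_n}=\varphi^{\mu_n}\circ h_n$.

Set $\varphi_n:=\varphi^{\mu_n}$ and $g_n:=g_{n,\mu_n}$. Then $g_n\circ\varphi_n\circ h_n=\varphi_n\circ f_n$, and hence $g_n\circ\varphi_n=\varphi_n\circ g$ on $E\supset\D_R$. We have $\|\mu_n\|\to0$, and $\mu_n$ vanishes at the points that never enter $B$. The remaining assertions were noted after \eqref{eq:rational}.
\end{proof}

\section{Entire maps without rational models}\label{sec:example}

In this section we prove Theorem~\ref{thm:C}. The idea is that an unbounded Siegel disk lets a distant perturbation control the small cycles near its center. Estimating a parabolic normal form along continued fraction convergents is a method of Jellouli and Ch\'eritat; see \cite{Che} for cubic polynomials.

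From now on $q$ denotes an integer. Let $f(z)=\lambda z+O(z^2)$, where $\lambda$ is a primitive $q$th root of unity. Then the order of vanishing of $f^q-\id$ at $0$ is infinite or of the form $kq+1$ with $k\ge1$ \cite[Section 10]{Mil}. A change of coordinate with derivative $c$ at $0$ multiplies the coefficient of $z^{q+1}$ in $f^q$ by $c^{-q}$.

\begin{lemma}\label{lem:degenerate}
Let $g$ be a nonlinear entire map with an invariant Siegel disk $\Delta\not\subset\overline\D_R$ centered at $0$. Then $g$ is a uniform limit on $\overline\D_R$ of holomorphic maps $f$ such that $f(0)=0$, $f'(0)$ is a primitive $q$th root of unity for some $q\ge2$, and $f^q(z)=z+O(z^{q+2})$.
\end{lemma}

\begin{proof}
Let $g'(0)=e^{2\pi i\alpha}$. Let $p/q$ run through the convergents of $\alpha$, so that $|\alpha-p/q|<q^{-2}$, and put $\lambda:=e^{2\pi ip/q}$. All limits below are taken as $q\to\infty$. Let $\zeta\colon\Delta\to\D$ conjugate $g$ conformally to a rotation. Choose $z_1\in\Delta\setminus\overline\D_R$, and put $\rho:=|\zeta(z_1)|\in(0,1)$. Define
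\[
v(z):=\frac{z^2}{z-z_1},\qquad f_s(z):=\lambda e^{-2\pi i\alpha}g\big(z+sv(z)\big),\qquad F_s:=\zeta\circ f_s\circ\zeta^{-1}.
\]
Then $F_s^q(x)=x+a(s)x^{q+1}+O(x^{q+2})$, where $a$ is a polynomial depending on $q$. It is enough to find zeros of $a$ that tend to $0$.

\begin{claim1}
We have $|a(0)|\le(1+o(1))^q$ and $\max_{|s|\le q^{-2}}|a(s)|\le(1/\rho+o(1))^q$.
\end{claim1}

\begin{proof}[Proof of Claim 1]
On compact subsets of $\D$ we have $F_0(x)=\lambda x+O(q^{-2})$. By induction,
\begin{equation}\label{eq:jellouli}
F_0^j(x)=\lambda^jx+O(j/q^2),\qquad 0\le j\le q,
\end{equation}
uniformly on compact subsets of $\D$. The same holds for $F_s$ with $|s|\le q^{-2}$ on compact subsets of $\D_\rho$. Now apply Cauchy's estimate.
\end{proof}

\begin{claim2}
We have $|a'(0)|^{1/q}\to1/\rho$.
\end{claim2}

\begin{proof}[Proof of Claim 2]
Put $\xi:=\frac1q\sum_{j=0}^{q-1}\lambda^{-j}F_0^j$. Then $\xi'(0)=1$ and $\xi\circ F_0=\lambda\xi+\frac\lambda q(F_0^q-\id)$. By \eqref{eq:jellouli}, $\xi\to\id$ locally uniformly on $\D$. In the coordinate $y=\xi(\zeta(z))$, the map $f_0$ becomes $H(y)=\lambda y+O(y^{q+1})$, and the vector field $v$ becomes $V(y)=\sum_{k\ge2}V_ky^k$. In this coordinate, the derivative of $f_s^q$ with respect to $s$ at $s=0$ is
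\begin{align*}
\sum_{j=0}^{q-1}(H^{q-j})'(H^j(y))\,V(H^j(y))
&=\sum_{j=0}^{q-1}\lambda^{-j}V(\lambda^jy)+O(y^{q+2})\\
&=qV_{q+1}y^{q+1}+O(y^{q+2}).
\end{align*}
Hence $a'(0)=qV_{q+1}$.

Fix $\rho'\in(\rho,1)$. For large $q$, the function $V$ is meromorphic on $\overline\D_{\rho'}$ and uniformly bounded on the boundary. Its only pole there is simple and lies at $y_1:=\xi(\zeta(z_1))$, and the residue $c$ has a non-zero limit. Therefore $V_{q+1}=-c\,y_1^{-q-2}+O((\rho')^{-q})$. Since $|y_1|\to\rho$, the claim follows.
\end{proof}

Fix $\sigma\in(\rho,1)$. On the circle $|s|=\sigma^q$, Claim 2 gives $|a'(0)s|=(\sigma/\rho+o(1))^q$. Claim 1 and Cauchy's estimate in $s$ give
\[
|a(s)-a'(0)s|\le(1+o(1))^q+(\sigma^2/\rho+o(1))^q.
\]
Since $\sigma/\rho$ exceeds both $1$ and $\sigma^2/\rho$, Rouch\'e's theorem yields a zero of $a$ with $|s|<\sigma^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
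By Hurwitz's theorem, $\mathcal X$ is closed in the space of entire functions, so it is a Baire space. For $\varepsilon>0$, the maps in $\mathcal X$ with an attracting cycle in $\D_\varepsilon$ form an open set $\mathcal U_\varepsilon$. We show that it is dense.

The nonlinear maps whose rotation number at $0$ is an irrational of bounded type are dense in $\mathcal X$. Let $g$ be one of them. By Siegel's theorem, it has a Siegel disk $\Delta$ centered at $0$. Graczyk and \'Swi\k{a}tek \cite{GS} proved that a Siegel disk of bounded type that is compactly contained in the domain of holomorphy has a critical point on its boundary. Hence $\Delta$ is unbounded. Given $R>\varepsilon$, take $f$ and $q$ as in Lemma~\ref{lem:degenerate}, with $f$ very close to $g$ on $\overline\D_{R+1}$.

Adding $bz^{kq+1}$ to $f$, where $k\ge1$, changes the coefficient of $z^{kq+1}$ in $f^q$ by $qb/f'(0)$ and leaves the lower coefficients unchanged. So we may assume that $f^q-\id$ vanishes to order exactly $2q+1$ at $0$. Put $h_t:=f+tz^{q+1}$. For $t\ne0$, the map $h_t^q-\id$ vanishes to order exactly $q+1$ at $0$. For small $t$ it therefore has $q$ further zeros near $0$, counted with multiplicity. They have exact period $q$, because $f^j-\id$ has a simple zero at $0$ for $0<j<q$. Thus they are simple and form one cycle.

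The multiplier $m(t)$ of this cycle is holomorphic and different from $1$ for small $t\ne0$, and it tends to $1$ as $t\to0$. By the open mapping theorem, $|m(t)|<1$ for some arbitrarily small $t$. For such $t$, the map $h_t$ has an attracting cycle in $\D_\varepsilon$ and no critical points near $\overline\D_R$. Replace $\log h_t'$ by a Taylor polynomial $L$ of high degree. The map $z\mapsto\int_0^ze^{L(u)}\,\dd u$ belongs to $\mathcal U_\varepsilon$ and is close to $g$ on $\overline\D_R$. This proves density.

A map in $\bigcap_k\mathcal U_{1/k}$ has attracting cycles in every neighborhood of $0$. None of them contains $0$, so each neighborhood contains infinitely many. Attracting cycles are preserved by topological conjugacies, and a rational map has only finitely many of them \cite[Section 8]{Mil}. This proves the last assertion.
\end{proof}

\end{document}
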